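\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\tilde}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Small deviations of Gaussian multiplicative chaos by log-concavity and the free energy of the massless Sinh--Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barashkov, Oikarinen and Wong showed that the multiplicative chaos of a zero-mean $\log$-correlated Gaussian field on the $d$-dimensional torus has total mass below $\eps$ with probability $\exp(-\Theta(\eps^{-2d/\gamma^2}))$. We give a short proof, for every dimension and every subcritical $\gamma$, which does not need their non-degeneracy assumption. The upper bound comes from Pr\'ekopa's theorem and translation invariance, which remove the long wavelengths of the field in one step. The lower bound comes from the inequalities of \v{S}id\'ak and Anderson.

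Their bounds for the free energy of the massless Sinh--Gordon model then follow in a few lines.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Small deviations of Gaussian multiplicative chaos measures}

Consider a centred Gaussian field $Z$ on $\T^d=\R^d/\Z^d$ whose covariance has a logarithmic singularity on the diagonal. For $\gamma^2<2d$, Kahane's theory \cite{Kah} gives a meaning to the Gaussian multiplicative chaos (GMC) measure
\begin{align}\label{eq:gmc}
M_{Z,\gamma}(dz)=e^{\gamma Z(z)-\frac{\gamma^2}{2}\E[Z(z)^2]}\,dz\,.
\end{align}
Usually the cheapest way to make its total mass small is to lower the spatial average of $Z$, see \cite{Nik,TaWi}. Once the average is subtracted, small masses become far less likely. On the circle this can be read off from the exact formula of \cite{Rem}. In two dimensions, Lacoin, Rhodes and Vargas \cite{LRV} proved an upper bound with the right power of $\eps$ and a logarithmic loss. Barashkov, Oikarinen and Wong \cite{BOW} removed the loss and proved a matching lower bound on $\T^d$. Finer results for branching random walks are due to Hofstetter and Zeitouni \cite{HZ}, and related estimates for ratios of GMC masses to Huang \cite{Hua}.

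The purpose of this article is to give a simpler proof of the theorem of \cite{BOW}.

\subsection{The massless Sinh--Gordon model}

By scaling, the Sinh--Gordon model on a large torus is a model on the unit torus with a large coupling constant. Its partition function is therefore governed by small values of GMC masses, which was the motivation of \cite{BOW}. Since then, an infinite volume limit with a mass gap has been constructed for $\gamma<\sqrt2$ in \cite{ABBD}, and for the hierarchical model with $\gamma<2$ in \cite{ABHZ}. These results are not used below.

\subsection{Main results}

We assume that the covariance kernel of $Z$ is
\begin{align}\label{eq:cov}
C(z,w)=\ell(z-w)+h(z,w)\,,\qquad h\in H^{d+s}(\T^d\times\T^d)\ \text{ for some }s>0\,,
\end{align}
where, with $d_{\T^d}$ the distance on the torus, either
\begin{itemize}
\item[(a)] $\ell(x)=-\log d_{\T^d}(x,0)$, or
\item[(b)] $\ell$ is even, smooth on $\T^d\setminus\{0\}$, and equal to $-\log d_{\T^d}(x,0)$ near $0$.
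\end{itemize}
Case (a) is the hypothesis as printed in \cite{BOW}. Case (b) is the form used in the proofs there, and it contains the two-dimensional Gaussian free field. The two differ because the distance is not smooth on the cut locus, so we treat both. Write $\av{Z}{V}=\frac1{|V|}\int_VZ$ and $\tilde Z=Z-\av{Z}{\T^d}$.

The main result is \cite[Theorem 1.3]{BOW}, without the assumption that $Z$ is non-degenerate.

\begin{theorem}\label{thm:sd}
Let $Z$ satisfy \eqref{eq:cov} and let $\gamma\in(0,\sqrt{2d})$. There are $c_1,c_2,\eps_0>0$ such that for all $\eps\in(0,\eps_0)$
\begin{align*}
\exp\big(-c_1\eps^{-\frac{2d}{\gamma^2}}\big)\leq\P\big(M_{\tilde Z,\gamma}(\T^d)<\eps\big)\leq\exp\big(-c_2\eps^{-\frac{2d}{\gamma^2}}\big)\,.
\end{align*}
For the lower bound it is enough that $h$ is continuous.
\end{theorem}

\begin{remark}
As in the proof in \cite{BOW}, the constants depend on the law of $Z$ as well as on $d$ and $\gamma$. This cannot be avoided. Add to $Z$ the field $\sigma(\xi_1\cos2\pi z_1+\xi_2\sin2\pi z_1)$, with independent standard Gaussians $\xi_1,\xi_2$. On the event $\sigma^2(\xi_1^2+\xi_2^2)\leq1$ the mass is multiplied by at most $e^{\gamma-\gamma^2\sigma^2/2}$. By the lower bound for $Z$, the best $c_2$ for the new field is $O(e^{-d\sigma^2})$.
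\end{remark}

As a consequence we recover \cite[Theorem 1.5]{BOW}. The Sinh--Gordon partition function $\mathcal Z_R$, for side length $R$ and coupling $\mu>0$, is defined in Section \ref{sec:shg}.

\begin{theorem}\label{thm:fe}
Let $\gamma\in(0,2)$ and $Q=\frac2\gamma+\frac\gamma2$. There are $f_\gamma,\tilde f_\gamma\in(0,\infty)$, depending only on $\gamma$, such that for all large $R$
\begin{align*}
f_\gamma\leq\frac{-\log\mathcal Z_R}{\mu^{\frac2{\gamma Q}}R^2}\leq\tilde f_\gamma\,.
\end{align*}
\end{theorem}

Theorem \ref{thm:sd} is proved in Sections \ref{sec:comp} and \ref{sec:sd}, and Theorem \ref{thm:fe} in Section \ref{sec:shg}. Neither proof uses the appendix, which gives short proofs of two further results of \cite{BOW}: the upper bound on Borel subsets and the decomposition theorem.

\subsection{Relation to earlier proofs}

Like \cite{LRV,BOW}, we work at the length scale $1/N$ with $N^{-\gamma^2/2}\approx\eps$. The Wick factor of the longer wavelengths is then of order $\eps$, and the shorter ones supply $N^d$ independent pieces. The difficulty in the upper bound is that the long wavelength part, although it has mean zero, may be very negative outside a tiny set. In \cite{BOW} this is handled by iterating a dichotomy for level sets through many scales, together with a concentration inequality from \cite{LRV}. Here it is handled by Lemma \ref{lem:average}, which says that among all backgrounds with a given mean the constant one is the worst. Averaging a log-concave function over a symmetry group is an old device \cite{And,Mud}. The closest idea in the present context is in \cite{HZ}, where convexity under constant shifts of the field is used on a tree.

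To separate the wavelengths, \cite{BOW} first decompose $Z$ exactly into independent fields. Kahane's inequality needs only a pointwise inequality between covariances, and this is easier to obtain (Proposition \ref{prop:comp}). The idea of absorbing a Sobolev remainder by adding a continuous covariance goes back to \cite{JSW}, and the splitting of the remainder into low and high frequencies is taken from \cite{BOW}.

For the lower bound, \cite{BOW} damp the long wavelengths using a second decomposition and the Donsker--Varadhan formula. We damp them by conditioning the dyadic averages of the field itself. The cost is estimated by \v{S}id\'ak's inequality, in a way that is standard for Gaussian small ball problems \cite{LiSh}.

\section{Comparison of logarithmically correlated Gaussian fields}\label{sec:comp}

\subsection{Preliminaries}

\subsubsection{Notations}

The letters $c$ and $K$ denote positive constants that may change from line to line. They never depend on $N$, $\delta$, $\lambda$ or $\eps$. Decreasing $s$ if necessary, we assume $s\leq d$. Points of $\T^d$ are represented in $[-\frac12,\frac12]^d$, and $\|k\|=\max_i|k_i|$ for $k\in\Z^d$.

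We identify a kernel with its integral operator on $L^2(\T^d)$, and a function $g$ on $\T^d$ with the kernel $g(z-w)$, that is, with the Fourier multiplier $\hat g(k)$. The matrix of a kernel $h$ in the basis $e^{2\pi ik\cdot z}$ is denoted by $(h_{kl})$, so that $\|h\|_{H^\sigma}^2=\sum_{k,l}(1+|k|^2+|l|^2)^\sigma|h_{kl}|^2$.

\subsubsection{$\star$-scale invariant kernels}

Fix a radial function $\rho\in C_c^\infty(B(0,\frac12))$ with $\rho\geq0$, $\hat\rho\geq0$ and $\rho(0)=1$, for instance a normalised convolution square. Note that $\hat\rho\leq\int\rho\leq1$. For an integer $N\geq1$ define on $\T^d$
\begin{align*}
L_N(x)=\int_N^\infty\rho(tx)\,\frac{dt}t\,,\qquad\text{so that}\qquad\hat L_N(k)=\int_N^\infty\hat\rho(k/t)\,\frac{dt}{t^{d+1}}\,.
\end{align*}
The function $L_N$ is supported in $B(0,\frac1{2N})$, and
\begin{align}\label{eq:L}
0\leq L_1-L_N\leq\log N\,,\qquad0\leq\hat L_N(k)\leq N^{-d}\,,\qquad\hat L_N(k)\leq\hat L_1(k)\leq K(1+|k|)^{-d}\,.
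\end{align}
Moreover $L_1(x)+\log|x|=\mathrm{const}+\int_0^1(1-\rho(tx))\frac{dt}t$ is smooth on the closed cube $[-\frac12,\frac12]^d$.

\subsubsection{Gaussian multiplicative chaos and Gaussian inequalities}

For a continuous field, \eqref{eq:gmc} is a definition. Let $Y$ have covariance $-\log d_{\T^d}$ plus a continuous function, and let $Y_\delta=Y*\theta_\delta$, where $\theta_\delta\geq0$ is a smooth compactly supported mollifier at scale $\delta$. If $\gamma^2<2d$, then for every Borel set $V$
\begin{align}\label{eq:conv}
M_{Y_\delta,\gamma}(V)\to M_{Y,\gamma}(V)\quad\text{in }L^1(\P)\text{ as }\delta\to0\,,
\end{align}
see \cite{Ber}. In particular $\E[M_{Y,\gamma}(V)]=|V|$. We need no other moment or tail estimate for GMC. The remaining tools are four classical inequalities.

\begin{itemize}
\item \emph{Kahane} \cite{Kah,BePo}. If $Y,Y'$ are continuous centred Gaussian fields on $\T^d$ and $\E[Y(z)Y(w)]\leq\E[Y'(z)Y'(w)]$ for all $z,w$, then $\E[e^{-\lambda M_{Y,\gamma}(V)}]\leq\E[e^{-\lambda M_{Y',\gamma}(V)}]$ for all $\lambda>0$ and Borel sets $V$.
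\item \emph{Pr\'ekopa} \cite{Pre}. If $F(u,y)$ is log-concave on $\R^m\times\R^n$, then $\int F(u,y)\,dy$ is log-concave in $u$.
\item \emph{\v{S}id\'ak} \cite{Sid}. If $\xi$ is a centred Gaussian vector in $\R^n$, possibly degenerate, and $S=\prod_i[-r_i,r_i]$, then $\P(\xi\in S)\geq\prod_i\P(|\xi_i|\leq r_i)$.
\item \emph{Anderson} \cite{And}. In the same setting, $\P(\xi+v\in S)\leq\P(\xi\in S)$ for all $v\in\R^n$.
\end{itemize}

\subsection{The comparison}

Let $\tilde C$ be the covariance of $\tilde Z$. Subtracting the average changes $h$ only by its partial averages and a constant. Hence
\begin{align}\label{eq:form}
\tilde C=L_1+g+\tilde h\,,\qquad\tilde h\in H^{d+s}(\T^d\times\T^d)\,,
\end{align}
with $g=\ell-L_1$. In case (b) this function is smooth on $\T^d$, so we include it in $\tilde h$ and set $g=0$. In case (a) it is continuous, and is controlled by Lemma \ref{lem:cut} below.

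\begin{proposition}\label{prop:comp}
For every $N\geq1$ there is a continuous covariance kernel $A$ on $\T^d$ with
\begin{align*}
\tilde C(z,w)\leq L_N(z-w)+A(z,w)\,,\qquad\sup A\leq\log N+K\,,\qquad\iint A\leq KN^{-d}\,.
\end{align*}
\end{proposition}

\begin{proof}
Let $a=1+s/d\in(1,2]$, and let $B$ be the function on $\T^d$ with Fourier coefficients
\begin{align*}
b(k)=N^{-d}\prod_{i=1}^d\big(1+|k_i|/N\big)^{-a}\,.
\end{align*}
Since $\sum_kb(k)\leq K$, the function $B$ is continuous and bounded by $K$, and $\int B=N^{-d}$. Also $B\geq0$, because the formula $(1+u)^{-a}=\Gamma(a)^{-1}\int_0^\infty t^{a-1}e^{-t}e^{-tu}\,dt$ exhibits $B$ as a mixture of products of Poisson kernels. For any constant $\kappa>0$, the kernel
\begin{align*}
A=\tilde C-L_N+\kappa B
\end{align*}
is therefore continuous and satisfies the three inequalities, by \eqref{eq:L}, \eqref{eq:form} and $\iint\tilde C=0$. It remains to choose $\kappa$, independently of $N$, so that $A$ is a positive operator.

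Let $P$ be the projection onto the Fourier modes $\|k\|\leq N$. By \eqref{eq:form},
\begin{align*}
\tilde C-L_N=P\tilde CP+(L_1-L_N)(I-P)-L_NP+(\tilde h-P\tilde hP)+g(I-P)\,.
\end{align*}
The first two terms are positive operators. We show that the quadratic forms of the other three are bounded in absolute value by $K\langle f,Bf\rangle$. From the definition of $b$,
\begin{align}\label{eq:b}
b(k)\geq4^{-d}N^sr^{-d-s}\qquad\text{whenever }r\geq\max(N,\|k\|)\,.
\end{align}
With $r=N$ this gives $\hat L_N(k)\leq4^db(k)$ for $\|k\|\leq N$, which bounds $L_NP$. With $r=\max(\|k\|,\|l\|)$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:CS}
\big|\langle f,(\tilde h-P\tilde hP)f\rangle\big|\leq\Big(\sum_{\max(\|k\|,\|l\|)>N}\frac{|\tilde h_{kl}|^2}{b(k)b(l)}\Big)^{\frac12}\sum_kb(k)|\hat f(k)|^2\leq4^d\|\tilde h\|_{H^{d+s}}\langle f,Bf\rangle\,.
\end{align}
The last term vanishes in case (b). In case (a), if $\|k\|>N$ then $1+|k_i|\geq\frac N2(1+|k_i|/N)$ for some $i$, so Lemma \ref{lem:cut} gives $|\hat g(k)|\leq KN^{d-2}b(k)\leq Kb(k)$.
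\end{proof}

\subsubsection{Estimate for the cut locus}

\begin{lemma}\label{lem:cut}
In case (a) we have $|\hat g(k)|\leq K\prod_i(1+|k_i|)^{-2}$, and necessarily $d\leq2$.
\end{lemma}

\begin{proof}
On the closed cube $g$ is smooth and even in each coordinate, so $\hat g(k)=\int g(x)\prod_i\cos(2\pi k_ix_i)\,dx$. Integrate by parts twice in each variable with $k_i\neq0$. The first boundary term vanishes, and the bound follows.

Now take $k=(m,0,\dots,0)$ with $m$ even. Since $\partial_1g<0$ on the face $x_1=\frac12$, the second boundary term gives
\begin{align}\label{eq:neg}
\hat g(k)=-(c+o(1))\,m^{-2}\qquad\text{as }m\to\infty\,.
\end{align}
Both $\hat L_1(k)$ and $\tilde h_{kk}$ are $O(m^{-d})$. For $d\geq3$ this would make $\tilde C_{kk}$ negative, which is impossible for a covariance.
\end{proof}

\section{Small deviations of Gaussian multiplicative chaos}\label{sec:sd}

We fix $\gamma\in(0,\sqrt{2d})$ and write $M_\pm=M_{\tilde Z,\pm\gamma}(\T^d)$ and $\alpha=\frac{2d}{2d+\gamma^2}$.

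\subsection{Upper bound}

The following lemma is the main step.

\begin{lemma}\label{lem:average}
Let $Y$ be a continuous stationary centred Gaussian field on $\T^d$. For every bounded measurable $f:\T^d\to\R$,
\begin{align*}
\E\Big[\exp\Big(-\int_{\T^d}e^f\,dM_{Y,\gamma}\Big)\Big]\leq\E\Big[\exp\Big(-e^{\int f}M_{Y,\gamma}(\T^d)\Big)\Big]\,.
\end{align*}
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $f$ is continuous. Let $G=(\frac1m\Z/\Z)^d$, and for $u\in\R^G$ set
\begin{align*}
\Phi(u)=\E\Big[\exp\Big(-\frac1{|G|}\sum_{x\in G}e^{u(x)+\gamma Y(x)-\frac{\gamma^2}2\E[Y(0)^2]}\Big)\Big]\,.
\end{align*}
Write $(Y(x))_{x\in G}$ as a linear image of a standard Gaussian vector $y$. The integrand, multiplied by the density of $y$, is log-concave in $(u,y)$. By Pr\'ekopa's theorem $\Phi$ is log-concave, and by stationarity it is invariant under translations of $u$. Therefore
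\begin{align*}
\Phi(u)=\prod_{x\in G}\Phi\big(u(\cdot+x)\big)^{1/|G|}\leq\Phi\Big(\frac1{|G|}\sum_{x\in G}u(\cdot+x)\Big)\,.
\end{align*}
The last argument is the constant function equal to the mean of $u$. Take $u=f|_G$ and let $m\to\infty$. The Riemann sums converge almost surely, and bounded convergence finishes the proof.
\end{proof}

\begin{proposition}\label{prop:laplace}
For all large $\lambda$ we have $\E[e^{-\lambda M_+}]\leq\exp(-c\lambda^\alpha)$.
\end{proposition}

\begin{proof}
Let $K$ be the constant of Proposition \ref{prop:comp}, and let $N$ be the largest integer with
\begin{align*}
e^{\gamma+\frac{\gamma^2}2K}N^{d+\frac{\gamma^2}2}\leq\lambda\,.
\end{align*}
Let $X$ be the stationary Gaussian field with covariance $L_N$. For $\delta>0$, let $H$ be an independent smooth centred Gaussian field with covariance $A*(\theta_\delta\otimes\theta_\delta)$. By Proposition \ref{prop:comp}, the covariance of $\tilde Z_\delta$ is pointwise at most that of $X_\delta+H$. Moreover $\E[H(z)^2]\leq\log N+K$, and $\bar H=\int H$ has variance at most $KN^{-d}$.

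We apply Kahane's inequality, then the choice of $N$, and then Lemma \ref{lem:average} conditionally on $H$:
\begin{align*}
\E\big[e^{-\lambda M_{\tilde Z_\delta,\gamma}(\T^d)}\big]
&\leq\E\Big[\exp\Big(-\lambda\int e^{\gamma H-\frac{\gamma^2}2\E[H^2]}\,dM_{X_\delta,\gamma}\Big)\Big]\\
&\leq\E\Big[\exp\Big(-N^d\int e^{\gamma(H+1)}\,dM_{X_\delta,\gamma}\Big)\Big]\\
&\leq\E\Big[\exp\Big(-N^de^{\gamma(\bar H+1)}M_{X_\delta,\gamma}(\T^d)\Big)\Big]\\
&\leq\P(\bar H<-1)+\E\big[e^{-N^dM_{X_\delta,\gamma}(\T^d)}\big]\,.
\end{align*}
Let $\delta\to0$. By \eqref{eq:conv} and Lemma \ref{lem:range} below,
\begin{align*}
\E[e^{-\lambda M_+}]\leq e^{-N^d/(2K)}+q^{N^d}
\end{align*}
with $q<1$. Since $N^d\geq c\lambda^\alpha$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:range}
There is $q<1$, independent of $N$, such that the field $X$ with covariance $L_N$ satisfies $\E[e^{-N^dM_{X,\gamma}(\T^d)}]\leq q^{N^d}$.
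\end{lemma}

\begin{proof}
The $N^d$ cubes $D_j=\frac1N(j+[0,\frac12]^d)$, $j\in\{0,\dots,N-1\}^d$, are at mutual distance at least $\frac1{2N}$. Hence the variables $W_j=N^dM_{X,\gamma}(D_j)$ are independent. On $[0,\frac12]^d$ the field $x\mapsto X(\frac{j+x}N)$ has covariance $L_1(x-y)$, so the law of $W_j$ depends neither on $j$ nor on $N$. As $\E[W_j]=2^{-d}>0$, we can take $q=\E[e^{-W_j}]$.
\end{proof}

By Markov's inequality, $\P(M_+<\eps)\leq\exp(\lambda\eps-c\lambda^\alpha)$ for large $\lambda$. Choose $\lambda^{1-\alpha}=c/(2\eps)$. Since $\frac\alpha{1-\alpha}=\frac{2d}{\gamma^2}$, this is the upper bound of Theorem \ref{thm:sd}.

\subsection{Lower bound}

Here we use only that $\tilde C+\log d_{\T^d}$ is continuous. The lower bound of Theorem \ref{thm:sd} is contained in the following statement.

\begin{proposition}\label{prop:lower}
For all small $\eps$ we have $\P(M_++M_-<\eps)\geq\exp\big(-c_1\eps^{-2d/\gamma^2}\big)$.
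\end{proposition}

\begin{proof}
Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$. Integrating the logarithm gives, uniformly in $j$, in $D\in\mathcal D_j$ and in $z$ within distance $2^{-j}$ of $D$,
\begin{align}\label{eq:avg}
\frac1{|D|}\int_D\tilde C(z,w)\,dw=j\log2+O(1)\,.
\end{align}
So if $D^*$ is the parent of $D$, the increment $\xi_D=\av{\tilde Z}{D}-\av{\tilde Z}{D^*}$ has variance at most $K$. In particular $\P(|\xi_D|\leq r)\geq cr$ for $r\leq1$. Let $N=2^m$ and
\begin{align*}
E=\big\{|\xi_D|\leq2^{j-m-1}\text{ for all }1\leq j\leq m\text{ and }D\in\mathcal D_j\big\}\,.
\end{align*}
By \v{S}id\'ak's inequality,
\begin{align}\label{eq:cost}
\log\P(E)\geq\sum_{j=1}^m2^{dj}\log\big(c\,2^{j-m-1}\big)\geq-KN^d\,.
\end{align}
Since $\av{\tilde Z}{\T^d}=0$, on $E$ we have $|\av{\tilde Z}{D}|\leq1$ for every $D\in\mathcal D_m$.

Fix $z\in D\in\mathcal D_m$, take $\delta$ small compared with $1/N$, and put $Y=\tilde Z_\delta(z)-\av{\tilde Z}{D}$. By \eqref{eq:avg},
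\begin{align*}
\E[\tilde Z_\delta(z)^2]-\E[Y^2]=2\E\big[\tilde Z_\delta(z)\av{\tilde Z}{D}\big]-\E\big[\av{\tilde Z}{D}^2\big]=\log N+O(1)\,.
\end{align*}
Therefore
\begin{align*}
\E\Big[\one_E\,e^{\pm\gamma\tilde Z_\delta(z)-\frac{\gamma^2}2\E[\tilde Z_\delta(z)^2]}\Big]\leq KN^{-\frac{\gamma^2}2}\,\E\Big[\one_E\,e^{\pm\gamma Y-\frac{\gamma^2}2\E[Y^2]}\Big]\leq KN^{-\frac{\gamma^2}2}\,\P(E)\,.
\end{align*}
The last step is Anderson's inequality, since the exponential weight shifts the Gaussian vector $(\xi_D)$ by a deterministic vector.

Integrating over $z$ and letting $\delta\to0$ gives $\E[M_\pm\mid E]\leq KN^{-\gamma^2/2}$. By Markov's inequality,
\begin{align*}
\P\big(M_++M_-<4KN^{-\frac{\gamma^2}2}\big)\geq\tfrac12\P(E)\,.
\end{align*}
Take the smallest $N=2^m$ with $4KN^{-\gamma^2/2}\leq\eps$ and use \eqref{eq:cost}.
\end{proof}

This completes the proof of Theorem \ref{thm:sd}.

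\section{Massless Sinh--Gordon model on a torus}\label{sec:shg}

\subsection{The partition function}

We follow the definition of \cite{BOW}. Let $\tilde X_R$ be the zero-mean Gaussian free field on $\T_R^2=\R^2/(R\Z)^2$, normalised to have the singularity $-\log|z-w|$, and let $\tilde X_{R,\delta}$ be its circle average. For $\gamma\in(0,2)$ set
\begin{align*}
M_{\pm,R}=\lim_{\delta\to0}\delta^{\frac{\gamma^2}2}\int_{\T_R^2}e^{\pm\gamma\tilde X_{R,\delta}(z)}\,dz\,,\qquad
\mathcal Z_R=\int_\R\E\big[e^{-\mu(e^{\gamma u}M_{+,R}+e^{-\gamma u}M_{-,R})}\big]\,du\,.
\end{align*}
The field $Z=\tilde X_1$ satisfies \eqref{eq:cov} in case (b) with smooth $h$, and $\tilde X_R$ has the law of $Z(\cdot/R)$. Hence $(M_{+,R},M_{-,R})$ has the law of $a_\gamma R^{\gamma Q}(M_+,M_-)$, where $a_\gamma=e^{\gamma^2h(0,0)/2}$. Thus
\begin{align*}
\mathcal Z_R=\int_\R\E\big[e^{-\lambda(e^{\gamma u}M_++e^{-\gamma u}M_-)}\big]\,du\,,\qquad\lambda=a_\gamma\mu R^{\gamma Q}\,.
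\end{align*}
For $d=2$ we have $\alpha=\frac2{\gamma Q}$, so $\lambda^\alpha=a_\gamma^\alpha\mu^{\frac2{\gamma Q}}R^2$.

\subsection{Free energy bounds: proof of Theorem \ref{thm:fe}}

The integrand is even in $u$, because $-Z$ has the law of $Z$. Dropping $M_-$ and using Proposition \ref{prop:laplace}, we get for large $\lambda$
\begin{align*}
\mathcal Z_R\leq2\int_0^\infty\exp\big(-c\lambda^\alpha e^{\alpha\gamma u}\big)\,du\leq\frac{2e^{-c\lambda^\alpha}}{c\alpha\gamma\lambda^\alpha}\leq e^{-c\lambda^\alpha}\,.
\end{align*}
In the other direction, restrict to $u\in[0,1]$ and use Proposition \ref{prop:lower} with $\eps=\lambda^{\alpha-1}$:
\begin{align*}
\mathcal Z_R\geq e^{-e^\gamma\lambda\eps}\,\P(M_++M_-<\eps)\geq e^{-(e^\gamma+c_1)\lambda^\alpha}\,.
\end{align*}
Taking logarithms proves the theorem. \qed

\appendix
\section{Complements}

\subsection{Upper bound on Borel subsets}

The next statement corresponds to \cite[Theorem 3.3]{BOW}, where the measure is normalised differently by a density bounded above and below.

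\begin{proposition}
Let $Z$ and $\gamma$ be as in Theorem \ref{thm:sd}, let $V\subset\T^d$ be a Borel set with $v=|V|>0$, and let $Z^V=Z-\av{Z}{V}$. There is $c_V>0$ such that $\P(M_{Z^V,\gamma}(V)<\eps)\leq\exp(-c_V\eps^{-2d/\gamma^2})$ for all small $\eps$.
\end{proposition}

\begin{proof}
The covariance of $Z^V$ is $\tilde C(z,w)-u(z)-u(w)+\mathrm{const}$ with $u=v^{-1}\tilde C\one_V$. By \eqref{eq:L}, \eqref{eq:form} and Lemma \ref{lem:cut}, $u\in H^d(\T^d)$. The new terms change $\tilde h_{kl}$ only when $k=0$ or $l=0$, and \eqref{eq:b} gives $b(k)b(0)\geq4^{-d}\|k\|^{-2d}$ for $\|k\|>N$. So the weighted sum in \eqref{eq:CS} stays bounded. Proposition \ref{prop:comp} therefore holds for $Z^V$, with $\iint A$ taken over $V\times V$.

Let $\nu=N^dM_{X_\delta,\gamma}$. As in the proof of Proposition \ref{prop:laplace}, it now suffices to bound $\E[\exp(-\int_Ve^f\,d\nu)]$ by $e^{-cN^d}$ as $\delta\to0$, uniformly over continuous $f$ with $\int_Vf\geq0$. By Pitt's theorem \cite{Pit}, decreasing functions of a Gaussian vector with non-negative covariances are positively correlated. This applies to $X_\delta$ after discretisation, since $L_N\geq0$. For $\eta\in(0,1)$, Jensen's inequality and Pitt's theorem give the first step in
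\begin{align*}
e^{-\eta N^d}\,\E\big[e^{-\int_Ve^fd\nu}\big]\leq\E\big[e^{-\int_Ve^fd\nu-\eta\nu(V^c)}\big]\leq\E\big[e^{-\eta^{1-v}\nu(\T^d)}\big]\leq\E\big[e^{-\nu(\T^d)}\big]^{\eta^{1-v}}\,.
\end{align*}
The second step is Lemma \ref{lem:average} and the third is Jensen's inequality. Let $\delta\to0$, apply Lemma \ref{lem:range}, and fix $\eta$ so small that $\eta^{1-v}\log\frac1q>\eta$.
\end{proof}

\subsection{Decomposition of non-degenerate fields}

Let $\varrho\in H^{d+s}(\R^d)$ be radial, non-negative, positive definite and supported in $B(0,\frac12)$, with $\varrho(0)=1$. Put $C_\xi^t(x)=\int_t^\infty\varrho(e^ux)(1-e^{-\xi u})\,du$. The following is \cite[Theorem 1.1]{BOW}. The proof is a compact perturbation argument in the spirit of \cite[Theorem 4.5]{AJJ}.

\begin{proposition}
Assume \eqref{eq:cov} in case (b), and that $\langle f,Cf\rangle>0$ for all non-zero $f\in L^2(\T^d)$. If $0<\xi<s$ and $t$ is large, then $Z$ has the law of $X^t+H$, where $X^t$ has covariance $C_\xi^t$ and $H$ is an independent H\"older continuous Gaussian field.
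\end{proposition}

\begin{proof}
Let $\Lambda(x)=\int_0^\infty\varrho(e^ux)\,du$. By polar coordinates and Cauchy--Schwarz,
\begin{align*}
|S^{d-1}|\,|k|^d\hat\Lambda(k)=1-\int_{|p|>|k|}\hat\varrho(p)\,dp=1+O(|k|^{-\frac d2-s})\,.
\end{align*}
The same holds for $L_1$, so $G=C-\Lambda$ belongs to $H^{d+\xi}(\T^d\times\T^d)$. The Fourier coefficients $a_t(k)$ of $\Lambda-C_\xi^t$ increase to $a_\infty(k)=\hat\Lambda(k)$ as $t\to\infty$. Since $\hat\varrho\geq c$ near $0$, we have $a_0(k)\geq c(1+|k|)^{-d-\xi}$ and $a_\infty(k)\geq c(1+|k|)^{-d}$. Hence the matrices
\begin{align*}
T_t=\big(G_{kl}/\sqrt{a_t(k)a_t(l)}\big)_{k,l}
\end{align*}
are Hilbert--Schmidt, and $T_t\to T_\infty$ in that norm by dominated convergence. The matrix of $C-C_\xi^t$ is $\sqrt{a_t}\,(I+T_t)\sqrt{a_t}$, and $I+T_\infty\geq0$ because $C$ is a covariance.

Suppose that $(I+T_\infty)y=0$ with $y\in\ell^2$. Then $\hat f=y/\sqrt{a_\infty}$ defines $f\in H^{-d/2}$ with $\Lambda f=-Gf$. For $0\leq r\leq\frac d2$, Cauchy--Schwarz shows that $G$ maps $H^{-r}$ to $H^{d+\xi-r}$, so $f\in H^{-r}$ implies $f\in H^{\xi-r}$. After finitely many steps $f\in L^2$, and $Cf=0$ forces $f=0$.

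As $T_\infty$ is compact, it follows that $I+T_\infty\geq cI$, and so $I+T_t\geq0$ for large $t$. Thus $C-C_\xi^t$ is a covariance kernel. It is H\"older continuous because $G$ and $\varrho$ are, and Kolmogorov's criterion provides $H$.
\end{proof}

\begin{remark}
For $d=1$, Lemma \ref{lem:cut} shows that case (a) reduces to case (b) with $s<\frac12$. For $d=2$ the decomposition has to be read in case (b). Indeed $a_t(k)=o(|k|^{-2})$ for fixed $t$, so in case (a) the matrix of $C-C_\xi^t$ has negative diagonal entries by \eqref{eq:neg}.
\end{remark}

\begin{thebibliography}{ABBD26}

\bibitem[ABBD26]{ABBD} Abdelghani O., Bauerschmidt R., Bodineau T., Dagallier B. Log-Sobolev inequality for the sinh-Gordon model, arXiv:2609.28091 (2026).

\bibitem[ABHZ26]{ABHZ} Abdelghani O., Bauerschmidt R., Hofstetter M., Zeitouni O. Mass gap for the hierarchical sinh-Gordon model, arXiv:2609.17461 (2026).

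\bibitem[And55]{And} Anderson T.W. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. Proc. Amer. Math. Soc. 6, 170--176 (1955).

\bibitem[AJJ22]{AJJ} Aru J., Jego A., Junnila J. Density of imaginary multiplicative chaos via Malliavin calculus. Probab. Theory Relat. Fields 184, 749--803 (2022).

\bibitem[BOW24]{BOW} Barashkov N., Oikarinen J., Wong M.D. Small deviations of Gaussian multiplicative chaos and the free energy of the two-dimensional massless Sinh--Gordon model, arXiv:2408.16574 (2024).

\bibitem[Ber17]{Ber} Berestycki N. An elementary approach to Gaussian multiplicative chaos. Electron. Commun. Probab. 22, 1--12 (2017).

\bibitem[BePo25]{BePo} Berestycki N., Powell E. Gaussian Free Field and Liouville Quantum Gravity. Cambridge University Press (2025).

\bibitem[HZ24]{HZ} Hofstetter M., Zeitouni O. Decay of correlations for the massless hierarchical Liouville model in infinite volume, arXiv:2408.16649 (2024).

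\bibitem[Hua25]{Hua} Huang Y. H\"older type estimates for Gaussian multiplicative chaos, arXiv:2511.23033 (2025).

\bibitem[JSW19]{JSW} Junnila J., Saksman E., Webb C. Decompositions of log-correlated fields with applications. Ann. Appl. Probab. 29(6), 3786--3820 (2019).

\bibitem[Kah85]{Kah} Kahane J.-P. Sur le chaos multiplicatif. Ann. Sci. Math. Qu\'ebec 9(2), 105--150 (1985).

\bibitem[LRV22]{LRV} Lacoin H., Rhodes R., Vargas V. Path integral for quantum Mabuchi K-energy. Duke Math. J. 171(3), 483--545 (2022).

\bibitem[LiSh01]{LiSh} Li W.V., Shao Q.-M. Gaussian processes: inequalities, small ball probabilities and applications. Handbook of Statistics 19, 533--597 (2001).

\bibitem[Mud66]{Mud} Mudholkar G.S. The integral of an invariant unimodal function over an invariant convex set -- an inequality and applications. Proc. Amer. Math. Soc. 17, 1327--1333 (1966).

\bibitem[Nik20]{Nik} Nikula M. Small deviations in lognormal Mandelbrot cascades. Electron. Commun. Probab. 25, 1--12 (2020).

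\bibitem[Pit82]{Pit} Pitt L.D. Positively correlated normal variables are associated. Ann. Probab. 10, 496--499 (1982).

\bibitem[Pr\'e73]{Pre} Pr\'ekopa A. On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34, 335--343 (1973).

\bibitem[Rem20]{Rem} Remy G. The Fyodorov--Bouchaud formula and Liouville conformal field theory. Duke Math. J. 169(1), 177--211 (2020).

\bibitem[\v{S}id67]{Sid} \v{S}id\'ak Z. Rectangular confidence regions for the means of multivariate normal distributions. J. Amer. Statist. Assoc. 62, 626--633 (1967).

\bibitem[TaWi24]{TaWi} Talarczyk A., Wi\'sniewolski M. On small deviations of Gaussian multiplicative chaos with a strictly logarithmic covariance on Euclidean ball, arXiv:2401.07695 (2024).

\end{thebibliography}
\end{document}
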